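\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,enumerate}
\usepackage[a4paper,vmargin={2cm,3cm},includehead]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}{Question}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\newtheorem{corollaryL}{Corollary}
\renewcommand{\thecorollaryL}{\Alph{corollaryL}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[An $L^1$ ergodic theorem along sparse return times]{An $L^1$ ergodic theorem along return times beyond quadratic growth}
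\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37A30; Secondary: 37A50, 42B25.}

\begin{abstract}
We study ergodic averages along the times at which a typical orbit of a rapidly mixing system hits targets of measure comparable to $n^{-a}$. If the correlations are summable, we prove almost everywhere convergence for all $L^1$ functions when $a<2/3$, and for all $L\log\log L$ functions when $a<1$. This answers two questions of Donoso, Maass and Saavedra-Araya, who treated $L^2$ functions and $a<1/2$. The $L^1$ theorem is new even for independent random variables, where it was known for $a\le 1/2$. We also show that a decay rate $n^{-b}$ with $b>a$ suffices for every $L^p$, $p>1$. In the underlying probabilistic theorem both conditions on the rate are optimal.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{measure-preserving system} (m.p.s.) $(X,\mathcal X,\mu,T)$ consists of a probability space and a measurable map $T\colon X\to X$ that preserves $\mu$. Its $\sigma$-algebra of invariant sets is denoted by $\mathcal I(T)$. An increasing sequence $(\kappa_n)$ in $\N=\{1,2,\dots\}$ is \emph{pointwise universally $L^p$-good} if the averages
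\begin{equation}\label{averages}
\frac1N\sum_{n=1}^N f(T^{\kappa_n}x)
\end{equation}
converge almost everywhere for every m.p.s. and every $f\in L^p(\mu)$. It is also \emph{ergodic} if the limit is always $\E_\mu(f|\mathcal I(T))$. We use the same terms for the classes $L\log L$ and $L\log\log L$, defined by the integrability of $|f|\log(2+|f|)$ and of $|f|\log\log(3+|f|)$. For $p>1$ we have $L^p\subset L\log L\subset L\log\log L\subset L^1$.

For sequences of density zero, the case $p=1$ is delicate. The squares are $L^p$-good for every $p>1$ \cite{Bou89}, but they are not $L^1$-good \cite{BM}. For random sequences the following is known.

\begin{theorem}[\cite{Bou88,LaV,BCK}]\label{known}
Let $a\in(0,1)$, and select each $n\in\N$ independently with probability $n^{-a}$. Almost surely, the selected sequence is ergodic and pointwise universally $L^p$-good for every $p>1$. If $a\le1/2$, it is also pointwise universally $L^1$-good.
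\end{theorem}

The statement for $p>1$ is due to Bourgain. LaVictoire obtained $p=1$ for $a<1/2$ (see \cite{KS} for a quantitative version). Burstein, Catani and Krause recently reached $a=1/2$, where the sequence grows quadratically. They suggest, without proof, that their argument may extend to $a<2/3$.

Donoso, Maass and Saavedra-Araya \cite{DMS} replaced independent selection by the visits of an orbit to shrinking targets. Their setting is the following.

\begin{definition}\label{def:decay}
Let $(Y,\mathcal Y,\nu,S)$ be a m.p.s. and let $\mathcal E=(E_n)_{n\in\N}$ be measurable sets. The \emph{return times} $(r_n(y,\mathcal E))_n$ of $y\in Y$ are the elements of $\{n\in\N: S^ny\in E_n\}$, listed in increasing order. We say that $\mathcal E$ has \emph{decay of correlation against $L^1(\nu)$ with rate $\rho$} if, for some $C>0$,
\[
\Big|\int_{E_n}g\circ S^m\,d\nu-\nu(E_n)\int_Y g\,d\nu\Big|\le C\rho(m)\|g\|_{L^1}
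\]
whenever $n,m\in\N$ and $g\in L^1(\nu)$ is supported on $\bigcup_kE_k$.
\end{definition}

They proved that almost every return-time sequence is ergodic and pointwise universally $L^2$-good if $\rho$ is decreasing and summable and $\nu(E_n)=cn^{-a}$ with $a<1/2$. They deduced this from a theorem on dependent events \cite[Theorem 3.1]{DMS}. They asked whether that theorem holds for all $a<1$ and $p>1$, and whether it holds for $p=1$ when $a<1/2$ \cite[Questions 1 and 2]{DMS}. Donoso, Mondal and Saavedra-Araya \cite{DMoS} later obtained all $a<1$ for $p=2$, in the case of the maps $y\mapsto ry\bmod1$ and the targets $(0,n^{-a})$. See also \cite{SA} for other dilations.

We answer both questions affirmatively, and for $p=1$ we go past the range of Theorem~\ref{known}.

\begin{theoremL}\label{thmA}
Let $(Y,\mathcal Y,\nu,S)$ be a m.p.s. and let $\mathcal E=(E_n)$ have decay of correlation against $L^1(\nu)$ with a non-increasing rate $\rho$. Suppose that $\nu(E_n)$ is non-increasing and comparable to $n^{-a}$, where $a\in(0,1)$. Then, for almost every $y\in Y$, the sequence $(r_n(y,\mathcal E))_n$ is ergodic and pointwise universally
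\begin{enumerate}[\rm(i)]
\item $L^1$-good, if $\rho$ is summable and $a<2/3$;
\item $L\log\log L$-good, if $\rho$ is summable;
\item $L\log L$-good, and hence $L^p$-good for all $p>1$, if $\rho(n)=O(n^{-b})$ for some $b>a$.
\end{enumerate}
\end{theoremL}

Theorem~\ref{thmA} is a special case of the probabilistic Theorem~\ref{main}, which uses only one side of the correlation inequality assumed in \cite{DMS}. In that theorem the conditions on $\rho$ cannot be relaxed. We show in Theorem~\ref{sharp} that (i) fails for \emph{every} non-summable rate and that (iii) fails for $b=a$. We do not know whether (i) holds for $2/3\le a<1$.

\begin{corollaryL}\label{corA}
Let $S$ be the Gauss map, or the map $y\mapsto ry\bmod 1$ for an integer $r\ge2$, and let $a\in(0,1)$. For Lebesgue almost every $y$, the sequence $\{n\in\N: S^ny\in(0,n^{-a})\}$ is ergodic and pointwise universally $L\log\log L$-good. If $a<2/3$, it is pointwise universally $L^1$-good.
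\end{corollaryL}

The case $\rho=0$ of Theorem~\ref{main} gives the range suggested in \cite{BCK}. It produces random $L^1$-good sequences with any growth exponent between $1$ and $3$.

\begin{corollaryL}\label{corB}
For every $a<2/3$, the random sequence of Theorem~\ref{known} is almost surely pointwise universally $L^1$-good.
\end{corollaryL}

Parts (ii) and (iii) of Theorem~\ref{thmA} follow from Bourgain's Fourier method, once a Chernoff bound is available for the dependent variables. For (i), we remove the large values of the function by a support estimate, as in \cite{Christ,LaV}. The Fourier bound then loses a logarithm, and this loss must be avoided for all sparse functions at once. To do so we replace the function by a small random sample of points, which makes a union bound affordable. Sampling a quadratic form for this purpose is the main idea of \cite{BCK}, and related sampling arguments appear in the study of random Cayley graphs \cite{AP}. The proof in \cite{BCK} goes through symmetrization and matrix concentration, which use independence. Here we instead count pairs of selected integers by means of a partition function (Lemma~\ref{links}). This needs only upper bounds for the probabilities of intersections, and it still gives the exact main term.

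\section{The class \texorpdfstring{\eqref{Pplus}}{(P+)} and large deviation estimates}

This section involves no dynamics. Let $(E_n)_{n\in\N}$ be events in a probability space $(\Omega,\mathcal F,\P)$, and put $X_n=\one_{E_n}$ and $\sigma_n=\P(E_n)$.

\begin{definition}
Let $\rho\colon\N\to[0,\infty)$ be non-increasing. The sequence $(E_n)$ satisfies \eqref{Pplus} with rate $\rho$ if, for all $k\ge2$ and $n_1<\dots<n_k$,
\begin{equation}\label{Pplus}
\P(E_{n_1}\cap\dots\cap E_{n_k})\le\big(\sigma_{n_1}+\rho(n_2-n_1)\big)\,\P(E_{n_2}\cap\dots\cap E_{n_k}).\tag{P$^+$}
\end{equation}
It satisfies (P) if the reverse inequality, with $-\rho$ in place of $\rho$, holds as well.
\end{definition}

Property (P) is the hypothesis of \cite{DMS}. Iterating \eqref{Pplus} gives
\begin{equation}\label{product}
\P(E_{n_1}\cap\dots\cap E_{n_k})\le\sigma_{n_k}\prod_{i<k}\big(\sigma_{n_i}+\rho(n_{i+1}-n_i)\big).
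\end{equation}

\begin{notation}
We write $U\ll V$ or $U=O(V)$ if $|U|\le CV$, and $U\asymp V$ if $U\ll V\ll U$. Throughout this section, $(E_n)$ satisfies \eqref{Pplus}, and $\sigma_n$ is non-increasing with $\sigma_n\asymp n^{-a}$. Implied constants may depend on $(\sigma_n)$ and $\rho$. We set
\[
W_M=\sum_{n\le M}\sigma_n\asymp M^{1-a},\qquad R_M=1+\sum_{d\le M}\rho(d).
\]
\end{notation}

We begin with the Chernoff bound.

\begin{lemma}\label{chernoff}
Let $\varphi\colon\{1,\dots,M\}\to[0,1]$, $R\ge R_M$ and $0<s\le1/(4R)$. Then
\[
\E\exp\Big(s\sum_n\varphi(n)(X_n-\sigma_n)\Big)\le\exp\Big(6Rs^2\sum_n\varphi(n)\sigma_n\Big).
\]
\end{lemma}

\begin{proof}
Put $w_n=e^{s\varphi(n)}-1$, so that $0\le w_n\le(1+s)s\varphi(n)\le2s$. Expand $\E\prod_n(1+w_nX_n)$, apply \eqref{product} to each term, and multiply out. In each resulting term, cut the sequence $n_1<\dots<n_k$ after every index that carries a factor $\sigma$. This splits it into runs, where a run $m_1<\dots<m_l$ has weight
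\[
w_{m_l}\sigma_{m_l}\prod_{i<l}w_{m_i}\rho(m_{i+1}-m_i).
\]
The term is the product of the weights of its runs, and different terms give different sets of runs. Hence $\E\prod_n(1+w_nX_n)\le e^U$, where $U$ is the total weight of all possible runs. Since $2sR\le1/2$,
\[
U\le\sum_nw_n\sigma_n\sum_{l\ge0}(2sR)^l\le(1+4sR)(1+s)s\sum_n\varphi(n)\sigma_n\le(s+6Rs^2)\sum_n\varphi(n)\sigma_n.\qedhere
\]
\end{proof}

Lemma~\ref{chernoff} controls upper tails only. This is enough for exponential sums, because the only lower tail needed is that of the number of terms.

\begin{lemma}\label{fourier}
Let $M\ge3$, $J\subset\{1,\dots,M\}$ and $\Sigma=\sum_{n\in J}\sigma_n$. Suppose that $\Sigma\ge R_M\log^2M$. With probability $1-O(\log^{-2}M)$,
\[
\sup_\theta\Big|\sum_{n\in J}(X_n-\sigma_n)e^{2\pi in\theta}\Big|\ll\sqrt{R_M\Sigma}\,\log M.
\]
\end{lemma}

\begin{proof}
Write $R=R_M$ and $t=\sqrt{R\Sigma}\log M$, so that $1\le t\le\Sigma$. By \eqref{Pplus} with $k=2$, the variance of $\sum_JX_n$ is at most $2R\Sigma$. Thus $|\sum_J(X_n-\sigma_n)|\le t$ outside an event of probability at most $2\log^{-2}M$.

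For $\varphi\colon J\to[0,1]$, Lemma~\ref{chernoff} with $s=t/(12R\Sigma)$ gives
\[
\P\Big(\sum_J\varphi(n)(X_n-\sigma_n)>t\Big)\le\exp\big(-\tfrac1{24}\log^2M\big).
\]
Apply this to the $4M^2$ functions $\frac12(1\pm\cos2\pi n\theta)$ and $\frac12(1\pm\sin2\pi n\theta)$ with $\theta\in M^{-2}\Z\cap[0,1)$. With the required probability, the real and imaginary parts of the exponential sum have modulus at most $3t$ at all these $\theta$. The derivative of the sum is bounded by $2\pi M^2$, so the sum is $O(t)$ for every $\theta$.
\end{proof}

\subsection{Counting pairs in a dyadic block}\label{block}
Assume now that $\rho$ is summable and $a<2/3$, and let $\varepsilon=(2-3a)/20$. For $N=2^j$ define
\[
J=[N,2N)\cap\Z,\qquad A=\{n\in J:X_n=1\},\qquad K=\sum_{n\in J}\sigma_n\asymp N^{1-a},
\]
\[
I=\{1,\dots,N\},\qquad H=N^\varepsilon,\qquad L=\lceil HN/K\rceil.
\]
We add a subscript $j$ when several scales are involved. Since $9\varepsilon<1-a$ and $12\varepsilon<2-3a$, for large $j$ we have
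\begin{equation}\label{parameters}
H^9\le K\qquad\text{and}\qquad H^{12}N\le K^3.
\end{equation}
Also, as $\rho$ is non-increasing and summable,
\begin{equation}\label{rhoL}
\sigma_n\asymp K/N\quad(n\in J),\qquad \rho(L)\ll 1/L\le H^{-1}K/N.
\end{equation}

\begin{definition}
A \emph{link} on a set $V\subset I$ is a triple of integers $c=(x,x',y)$ with $x<x'$ in $V$ and $y-x,\,y-x'\in J$. Its \emph{endpoints} are $x$ and $x'$, and its \emph{labels} are $y-x$ and $y-x'$. It is \emph{present} if both labels belong to $A$. Two distinct links \emph{clash} if a label of one is within distance $L$ of a label of the other. For a family $\cC$ of links, $\cl(\cC)$ is the number of unordered clashing pairs in $\cC$.
\end{definition}

If $c$ has labels $n<n'$, set
\[
p(c)=\big(\sigma_n+\rho(L)+\rho(n'-n)\big)\big(\sigma_{n'}+\rho(L)\big).
\]
Let $\lambda(V)$ be the sum of $p(c)$ over all links on $V$. By \eqref{rhoL},
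\begin{equation}\label{pc}
p(x,x',y)\le\big(1+O(H^{-1})\big)\sigma_{y-x}\sigma_{y-x'}+O(K/N)\,\rho(x'-x).
\end{equation}
The next lemma is the key probabilistic estimate. It is important that the coefficient of $\lambda(V)$ is exactly $1$.

\begin{lemma}\label{links}
Almost surely, the following holds for all large $j$. For every $V\subset I$ and every family $\cC$ of present links on $V$,
\begin{equation}\label{linkbound}
|\cC|\le\lambda(V)+H^{-2}\big(|\cC|+\cl(\cC)\big)+3H^2|V|\log N.
\end{equation}
\end{lemma}

\begin{proof}
Take a family of links without clashes. Its labels are distinct, and we list them in increasing order. Two consecutive labels either differ by more than $L$ or belong to the same link. By \eqref{product}, the probability that all the links are present is therefore at most $\prod p(c)$.

Let $\eta=H^{-2}$ and $Z(V)=\sum_{\mathcal D}\eta^{|\mathcal D|}$, where $\mathcal D$ ranges over the clash-free families of present links on $V$, including the empty one. Then $\E Z(V)\le\prod_c(1+\eta p(c))\le e^{\eta\lambda(V)}$. Moreover,
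\[
\sum_{\emptyset\ne V\subset I}N^{-3|V|}=(1+N^{-3})^N-1\ll N^{-2}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely, for all large $j$ and all $V\subset I$,
\begin{equation}\label{Zupper}
\log Z(V)\le\eta\lambda(V)+3|V|\log N.
\end{equation}

For a lower bound, keep each member of $\cC$ independently with probability $\delta=\eta/(1+\eta)$. The probability that the kept family is clash-free is at most $(1+\eta)^{-|\cC|}Z(V)$. Harris's inequality \cite{Harris} states that decreasing events in a finite product of two-point probability spaces are positively correlated. Applied to the events that a given clashing pair is not kept, it shows that the same probability is at least $(1-\delta^2)^{\cl(\cC)}\ge e^{-\eta^2\cl(\cC)}$. Thus
\[
\log Z(V)\ge(\eta-\eta^2)|\cC|-\eta^2\cl(\cC).
\]
Comparing with \eqref{Zupper} and dividing by $\eta$ gives \eqref{linkbound}.
\end{proof}

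\begin{lemma}\label{typical}
Almost surely, the following hold for all large $j$.
\begin{enumerate}[\rm(a)]
\item $\sup_\theta|\sum_{n\in J}(X_n-\sigma_n)e^{2\pi in\theta}|\ll\sqrt K\log N$, and $|A|\le2K$.
\item Every interval of $2L+1$ integers contains $O(H)$ elements of $A$.
\item If $D\subset\Z$ and $|D|\le H^9N/K^2$, then for every $f\in\ell^2(\Z)$,
\[
\sum_{z\in D}\Big|\sum_{n\in A}f(z+n)\Big|^2\ll K\|f\|_2^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{fourier}, since the exceptional probabilities are $O(j^{-2})$.

In (b), the expected number of elements is $O(H)$. By Lemma~\ref{chernoff} with a fixed small $s$, this number exceeds a suitable constant multiple of $H$ with probability at most $e^{-H}$. Only $O(N)$ such intervals meet $J$, so the Borel--Cantelli lemma applies.

For (c), let $r(d)=|A\cap(A+d)|$, which vanishes for $d\ge N$. For $1\le d<N$, apply \eqref{linkbound} to $V=\{1,1+d\}$ and the family $\cC$ of all present links on $V$. Then $|\cC|=r(d)$. Each integer is a label of at most two links on $V$, so (b) gives $\cl(\cC)\ll H|\cC|$. The middle term in \eqref{linkbound} can therefore be absorbed into the left side, and \eqref{pc} yields
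\[
r(d)\ll K^2/N+K\rho(d)+H^3.
\]
The Gram matrix of the vectors $\one_{z+A}$, $z\in D$, has entries $r(|z-z'|)$, and $r(0)\le2K$. By \eqref{parameters} and the summability of $\rho$, its row sums are
\[
\ll K+|D|(K^2/N+H^3)\le K+H^9+H^{12}N/K^2\ll K.
\]
Its operator norm is thus $O(K)$, which is (c).
\end{proof}

\section{Proof of the main result, optimality and consequences}

We can now state the result behind Theorem~\ref{thmA}.

\begin{theorem}\label{main}
Let $(E_n)$ satisfy \eqref{Pplus} with rate $\rho$. Suppose that $\sigma_n=\P(E_n)$ is non-increasing and $\sigma_n\asymp n^{-a}$, where $a\in(0,1)$. Let $\kappa_1(\omega)<\kappa_2(\omega)<\cdots$ enumerate $\{n:\omega\in E_n\}$. Almost surely, this sequence is infinite, ergodic and pointwise universally
\begin{enumerate}[\rm(i)]
\item $L^1$-good, if $\rho$ is summable and $a<2/3$;
\item $L\log\log L$-good, if $\rho$ is summable;
\item $L\log L$-good, if $\rho(n)\ll n^{-b}$ for some $b>a$.
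\end{enumerate}
In case {\rm(i)}, the maximal function of the averages \eqref{averages} is of weak type $(1,1)$, with a constant that depends on $\omega$ but not on the system.
\end{theorem}

\subsection{The maximal inequality on the integers}
We keep the assumptions and notation of Section~\ref{block}. Fix $\omega$ for which Lemmas~\ref{links} and~\ref{typical} hold, and define
\[
\alpha=K^{-1}\one_A,\qquad \beta(n)=K^{-1}\sigma_n\one_J(n).
\]
The Fourier bound alone would give the next estimate with an extra power of $\log N$ in the first term.

\begin{proposition}\label{single}
There is a constant $C_0$ such that the following holds for all large $j$. If $f\colon\Z\to[0,K]$ is supported on an interval of $N$ integers and $\|f\|_1\le N$, then
\[
|\{y:\alpha*f(y)>C_0\}|\ll K^{-1}\|f\|_2^2+H^{-1/2}\|f\|_1.
\]
\end{proposition}

\begin{proof}
After a translation, $f$ is supported on $I$. Put
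\[
u=\alpha*f,\qquad v=\beta*f,\qquad u^*(z)=K^{-1}\sum_{n\in A}f(z+n).
\]
We have $\|\beta\|_1=1$, $\|\beta\|_\infty\ll1/N$ and $\|f\|_2^2\le K\|f\|_1$. Together with Plancherel's theorem and Lemma~\ref{typical}(a), these give
\begin{equation}\label{crude}
\|v\|_\infty\ll1,\qquad\|v\|_2^2\ll\|f\|_1,\qquad\|u^*\|_2^2=\|u\|_2^2\ll\|f\|_1\log^2N.
\end{equation}
We abbreviate $\Delta=K^{-1}\|f\|_2^2+H^{-1/2}\|f\|_1$.

\medskip
\noindent\emph{Step 1: removing large values.} Let
\[
B=\{y:u(y)>H\},\qquad B^*=\{z:u^*(z)>K/H^4\}.
\]
Then $|B|\le2H^{-1}\|f\|_1$. By \eqref{crude}, $|B^*|\ll H^8K^{-2}N\log^2N$. For large $j$ we may therefore apply Lemma~\ref{typical}(c) to $B^*$, obtaining
\[
\sum_{z\in B^*}u^*(z)^2\ll K^{-1}\|f\|_2^2.
\]
Call $y$ the \emph{top} and $z=x+x'-y$ the \emph{bottom} of a link $(x,x',y)$. Note that its labels can also be written as $x-z$ and $x'-z$. A link on $I$ is \emph{light} if it is present, its top is outside $B$, and its bottom is outside $B^*$. Set
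\[
\Theta=\sum_{(x,x',y)\text{ light}}f(x)f(x').
\]
The sum of $2f(x)f(x')$ over the present links with bottom $z$ is at most $K^2u^*(z)^2$. Expanding the square, we get
\begin{equation}\label{expand}
\sum_{y\notin B}u(y)^2\le\frac{|A|}{K^2}\|f\|_2^2+\frac{2\Theta}{K^2}+\sum_{z\in B^*}u^*(z)^2\le\frac{2\Theta}{K^2}+O(\Delta).
\end{equation}

\medskip
\noindent\emph{Step 2: sampling.} Let $\tau=H^4/K^2$ and $q=\tau f$, so that $0\le q\le H^4/K\le1$. Form a random set $V\subset I$ by including each $x$ independently with probability $q(x)$. We write $\mathbf E$ for the expectation over $V$; the set $A$ remains fixed. Let $\cC$ be the family of light links with both endpoints in $V$. Then
\[
\mathbf E|\cC|=\tau^2\Theta,\qquad\mathbf E|V|=\tau\|f\|_1.
\]
There are at most $N$ links with given endpoints, and $\sum_xf(x)f(x+d)\le\|f\|_2^2$ for each $d$. Hence \eqref{pc} and \eqref{crude} give
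\begin{equation}\label{lambda}
\frac{2\,\mathbf E\lambda(V)}{\tau^2K^2}\le\big(1+O(H^{-1})\big)\|v\|_2^2+O(K^{-1})\|f\|_2^2\sum_d\rho(d)\le\|v\|_2^2+O(\Delta).
\end{equation}

We claim that
\begin{equation}\label{clashes}
\mathbf E\cl(\cC)\ll H\,\mathbf E|\cC|.
\end{equation}
By the definitions of $B$ and $B^*$,
\[
\sum_{n\in A}q(y-n)\le\frac{H^5}K\le1\quad(y\notin B),\qquad\sum_{n\in A}q(z+n)\le1\quad(z\notin B^*).
\]
Fix a light link $c$, and condition on the event that its endpoints $x,x'$ lie in $V$. Fix also $n\in A$. We bound the conditional expectation of the number of links in $\cC$ having $n$ as a label. If such a link has top $y$, bottom $z$ and other label $n'\in A$, its endpoints are
\[
x_1=y-n=z+n',\qquad x_2=y-n'=z+n.
\]
There are four cases.
\begin{itemize}
\item Both $x_1$ and $x_2$ belong to $\{x,x'\}$. There are at most two such links.
\item Only $x_1$ does. Each of the two choices of $x_1$ determines $y$, which must lie outside $B$. Summing $q(y-n')$ over $n'$, we get a total contribution of at most $2$.
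\item Only $x_2$ does. Each of the two choices of $x_2$ determines $z$, which must lie outside $B^*$. Summing $q(z+n')$ over $n'$, we get a total contribution of at most $2$.
\item Neither does. For fixed $x_1$, the top $y\notin B$ is determined, and the sum of $q(x_2)$ is at most $H^5/K$. By \eqref{parameters}, the contribution is at most
\[
\|q\|_1H^5/K\le H^9N/K^3\le1.
\]
\end{itemize}
The conditional expectation is thus at most $7$. By Lemma~\ref{typical}(b), only $O(H)$ elements $n\in A$ lie within distance $L$ of a label of $c$. Summing over these $n$, and then over $c$ with weight $q(x)q(x')$, proves \eqref{clashes}.

Inequality \eqref{linkbound} holds for every outcome of the sampling. Taking its expectation and using \eqref{clashes}, we obtain
\[
\big(1-O(H^{-1})\big)\tau^2\Theta\le\mathbf E\lambda(V)+3H^2\tau\|f\|_1\log N.
\]
Multiply by $2/(\tau K)^2$. The last term becomes $6H^{-2}\|f\|_1\log N\ll\Delta$. By \eqref{lambda} and the bound $\|v\|_2^2\ll\|f\|_1$, we find that $2\Theta/K^2\le\|v\|_2^2+O(\Delta)$. Now \eqref{expand} yields
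\begin{equation}\label{second}
\sum_{y\notin B}u(y)^2\le\|v\|_2^2+O(\Delta).
\end{equation}

\medskip
\noindent\emph{Step 3: subtracting the mean.} We have
\begin{equation}\label{variance}
\sum_{y\notin B}(u-v)^2\le\Big(\sum_{y\notin B}u^2-\|v\|_2^2\Big)-2\langle u-v,v\rangle+2\sum_{y\in B}uv.
\end{equation}
By \eqref{crude}, $\sum_Buv\le\|v\|_\infty H^{-1}\|u\|_2^2\ll\Delta$. Since $\beta$ is monotone on $J$, summation by parts gives $|\widehat\beta(\theta)|\ll\min(1,1/(N|\theta|))$ for $|\theta|\le1/2$. Thus $\|\widehat\beta\|_{L^1}\ll N^{-1}\log N$, and
\[
|\langle u-v,v\rangle|\le\|\widehat\alpha-\widehat\beta\|_\infty\|\widehat\beta\|_{L^1}\|f\|_1^2\ll K^{-1/2}\|f\|_1\log^2N\ll\Delta.
\]
Together with \eqref{second}, these bounds show that the left side of \eqref{variance} is $O(\Delta)$. By \eqref{crude} we can choose $C_0$, independently of $f$ and $j$, so that $C_0\ge1+\|v\|_\infty$. Then $|\{u>C_0\}|\le|B|+O(\Delta)\ll\Delta$.
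\end{proof}

\begin{proposition}\label{weak}
There is $C_\omega<\infty$ such that, for all $f\in\ell^1(\Z)$ and $t>0$,
\[
\Big|\Big\{y:\sup_{j\ge0}|\alpha_j*f(y)|>t\Big\}\Big|\le\frac{C_\omega}t\|f\|_1.
\]
\end{proposition}

\begin{proof}
We may assume that $f\ge0$ and $t=2C_0$. Each convolution is bounded on $\ell^1$, so we may discard the finitely many $j$ to which Proposition~\ref{single} or Lemma~\ref{typical} does not apply. Define
\[
F_1=\Big\{y:\sup_{M\ge1}\frac1M\sum_{0\le n<M}f(y-n)>\frac13\Big\},\qquad F_2=\bigcup_j\big(\{f>K_j\}+A_j\big).
\]
The Hardy--Littlewood inequality gives $|F_1|\ll\|f\|_1$. As $K_j\asymp2^{j(1-a)}$,
\[
|F_2|\le\sum_x\sum_{j:K_j<f(x)}2K_j\ll\|f\|_1.
\]
For each $j$, partition $\Z$ into intervals $Q$ of $2^j$ integers, and put $f_{j,Q}=f\one_Q\one_{\{f\le K_j\}}$. Let $y\notin F_1\cup F_2$. Then $\alpha_j*f(y)$ is the sum of $\alpha_j*f_{j,Q}(y)$ over the intervals $Q$ that meet $y-J_j$. There are at most two of these. They lie in $(y-3\cdot2^j,y]$, so $\|f_{j,Q}\|_1\le2^j$. If $\alpha_j*f(y)>2C_0$, one of the terms exceeds $C_0$. By Proposition~\ref{single}, the number of $y\notin F_1\cup F_2$ for which this happens for some $j$ is
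\[
\ll\sum_xf(x)^2\sum_{j:K_j\ge f(x)}K_j^{-1}+\|f\|_1\sum_j2^{-j\varepsilon/2}\ll\|f\|_1.\qedhere
\]
\end{proof}

\subsection{Pointwise convergence}

\begin{proof}[Proof of Theorem~\ref{main}]
For a m.p.s. $(X,\mathcal X,\mu,T)$, write
\[
\mathcal A_Nf=\frac1{W_N}\sum_{n\le N}X_n(\omega)\,f\circ T^n,\qquad\mathcal B_Nf=\frac1{W_N}\sum_{n\le N}\sigma_n\,f\circ T^n,
\]
and $\bar f=\E_\mu(f|\mathcal I(T))$. It suffices to prove that $\mathcal A_Nf\to\bar f$ almost everywhere for all $f\ge0$ in the relevant class. Indeed, the case $f=1$ gives $\sum_{n\le N}X_n\sim W_N$, and the convergence of \eqref{averages} follows. Since $\sigma_n$ is non-increasing and $W_N\to\infty$, summation by parts and Birkhoff's theorem give $\mathcal B_Nf\to\bar f$ almost everywhere for every $f\in L^1(\mu)$.

We first prove (ii) and (iii). A summable non-increasing rate is $O(1/n)$, so in both cases $R_N\ll N^{1-b}$ for some $b\in(a,1)$. Let $\gamma=1+1/k$ with $k\in\N$, and allow the constants to depend on $\gamma$. Put
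\[
N_l=\lfloor\gamma^l\rfloor,\qquad M_l=\frac{W_{N_l}}{l^4R_{N_l}}\gg l^{-4}\gamma^{l(b-a)}.
\]
By Lemma~\ref{fourier} and the Borel--Cantelli lemma, almost surely, for every $k$ and all large $l$,
\begin{equation}\label{expsum}
\sup_\theta\Big|\frac1{W_{N_l}}\sum_{n\le N_l}(X_n-\sigma_n)e^{2\pi in\theta}\Big|^2\ll\frac1{l^2M_l}.
\end{equation}
This event does not depend on the system, and we fix $\omega$ in it. Taking $\theta=0$ shows that $\sum_{n\le N_l}X_n\le2W_{N_l}$ for large $l$. The sums below run over large $l$.

Split $f=f_l^0+f_l^1+f_l^2$ by restricting $f$ to the sets $\{f\le M_l\}$, $\{M_l<f\le W_{N_l}\}$ and $\{f>W_{N_l}\}$. By the spectral theorem and \eqref{expsum},
\[
\sum_l\|(\mathcal A_{N_l}-\mathcal B_{N_l})f_l^0\|_2^2\ll\sum_ll^{-2}\|f\|_1<\infty.
\]
For each fixed $M$ we have $f\one_{\{f\le M\}}\le f_l^0\le f$ when $l$ is large. Letting $l\to\infty$ and then $M\to\infty$, we see that $\mathcal B_{N_l}f_l^0\to\bar f$ almost everywhere. Hence $\mathcal A_{N_l}f_l^0\to\bar f$ almost everywhere. Next,
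\[
\sum_l\mu(\mathcal A_{N_l}f_l^2\ne0)\le\sum_l2W_{N_l}\,\mu(f>W_{N_l})\ll\|f\|_1,
\]
so at almost every point $\mathcal A_{N_l}f_l^2$ is eventually zero. Finally,
\[
\sum_l\|\mathcal A_{N_l}f_l^1\|_1\le2\int f\,\psi(f)\,d\mu,\qquad\text{where }\psi(t)=|\{l:M_l<t\le W_{N_l}\}|.
\]
The inequality $M_l<t$ forces $l\ll\log(2+t)$, so $\psi(t)\ll\log(2+t)$. If $\rho$ is summable, then $R_N$ is bounded, and every index counted by $\psi(t)$ satisfies $t\le W_{N_l}\ll t\log^4(2+t)$. Since $W_{N_l}\asymp\gamma^{l(1-a)}$, we then have $\psi(t)\ll\log\log(3+t)$. The integral is therefore finite in both cases, and $\mathcal A_{N_l}f_l^1\to0$ almost everywhere.

We have shown that $\mathcal A_{N_l}f\to\bar f$ almost everywhere. We conclude by the usual lacunary argument (see \cite{FLW}). Since $W_N/N$ is non-increasing, $W_{N_{l+1}}/W_{N_l}\le N_{l+1}/N_l\to\gamma$. By positivity,
\[
\gamma^{-1}\bar f\le\liminf_N\mathcal A_Nf\le\limsup_N\mathcal A_Nf\le\gamma\bar f\quad\text{almost everywhere}.
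\]
Letting $k\to\infty$ proves (ii) and (iii).

For (i), put $P_jf=K_j^{-1}\sum_{n\in A_j}f\circ T^n$. Calder\'on's transference principle \cite{Cal} carries a weak type $(1,1)$ maximal inequality for the shift on $\Z$ to every m.p.s., with the same constant. So Proposition~\ref{weak} gives
\[
\mu\Big(\sup_jP_j|f|>t\Big)\le C_\omega t^{-1}\|f\|_1.
\]
Splitting $[1,N]$ into dyadic blocks, we get $|\mathcal A_Nf|\le(W_{2N}/W_N)\sup_jP_j|f|\le2\sup_jP_j|f|$. Hence $\sup_N|\mathcal A_Nf|$ satisfies a weak type $(1,1)$ inequality. As $\sum_{n\le N}X_n\sim W_N$, so does the maximal function of \eqref{averages}. It follows that the set of $f$ for which $\mathcal A_Nf\to\bar f$ almost everywhere is closed in $L^1(\mu)$. By (ii) it contains all bounded functions, so it is all of $L^1(\mu)$.
\end{proof}

Independent events satisfy \eqref{Pplus} with $\rho=0$, so Corollary~\ref{corB} follows. The restriction $a<2/3$ entered through the second inequality in \eqref{parameters}. In essence, the sample $V$ may need about $N/K^2$ points in order to carry more links than points, while only about $K$ labels are available. Our method does not decide the remaining range.

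\begin{question}
Does Theorem~\ref{main}{\rm(i)} hold for $2/3\le a<1$, at least for independent events?
\end{question}

\subsection{Optimality of the decay rates}
The following examples satisfy the two-sided property (P).

\begin{theorem}\label{sharp}
Let $a\in(0,1)$ and $\sigma_n=n^{-a}/2$.
\begin{enumerate}[\rm(i)]
\item Let $\rho$ be non-increasing and not summable. There are events with $\P(E_n)=\sigma_n$, satisfying {\rm(P)} with rate $\rho$, such that almost surely $(\kappa_n)$ is not pointwise universally $L^1$-good.
\item There are events with $\P(E_n)=\sigma_n$, satisfying {\rm(P)} with rate $\rho(n)=n^{-a}$, such that almost surely $\frac1N\sum_{n\le N}(-1)^{\kappa_n}$ diverges. In particular, $(\kappa_n)$ is not pointwise universally $L^\infty$-good.
\end{enumerate}
\end{theorem}

We use the principle of Sawyer and Conze \cite{Saw,Conze} (see also \cite{RW}). It says that if $(\kappa_n)$ is pointwise universally $L^1$-good, then the operator $f\mapsto\sup_N|\frac1N\sum_{n\le N}f(\cdot+\kappa_n)|$ is of weak type $(1,1)$ on $\Z$.

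\begin{proof}
(i) We arrange the selected integers in clusters, so that many dyadic blocks contain about the same number of clusters. Replacing $\rho$ by $\min(\rho,1)$, we may assume that $0<\rho\le1$. Put
\[
w_0=1,\qquad w_i=\rho(2^i)\quad(i\ge1),\qquad t_\ell=1+\sum_{i=1}^\ell2^{i-1}w_i,\qquad s_j=\sigma_{2^j}.
\]
By Cauchy's condensation test, $t_\ell\to\infty$. Each block $J_j=[2^j,2^{j+1})\cap\Z$ will be given a \emph{depth} $\ell\le j$ with $s_j\le w_\ell$; depth $0$ is always allowed. Its dyadic subintervals of length $2^\ell$ are called \emph{cells}. In every block we make the following choices, all independently.
\begin{itemize}
\item Each cell is open with probability $s_j/w_\ell$.
\item For $0\le i<\ell$, each dyadic subinterval of length $2^i$ is open with probability $w_{i+1}/w_i$.
\item Each $n\in J_j$ is marked with probability $\sigma_n/s_j\in[1/2,1]$.
\end{itemize}
Let $E_n$ be the event that $n$ is marked and that all $\ell+1$ of these intervals containing $n$ are open. Then $\P(E_n)=\sigma_n$.

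Let $n_1<\dots<n_k$. An interval containing $n_1$ and another of these points must contain $n_2$. So if $n_1$ and $n_2$ lie in different cells, $E_{n_1}$ is independent of $E_{n_2}\cap\dots\cap E_{n_k}$. Otherwise, let $2^i$ be the length of the smallest dyadic interval containing both. Then
\[
\P(E_{n_1}\mid E_{n_2}\cap\dots\cap E_{n_k})=\frac{\sigma_{n_1}}{s_j}\,w_i\in[\sigma_{n_1},\rho(n_2-n_1)].
\]
This proves (P).

Let $Z$ be the number of selected integers in a cell of $J_j$, and write $\zeta=2^\ell s_j$ and $t=t_\ell$. For a given $n$ in the cell and $1\le i\le\ell$, exactly $2^{i-1}$ other points first share a dyadic interval with $n$ at length $2^i$. The preceding formula therefore gives
\[
\E Z\le\zeta,\qquad\zeta t/4\le\E Z^2\le\zeta t,\qquad\E Z^3\le6\zeta t^2.
\]
Call the cell \emph{rich} if $Z\ge t/8$. We have $\E[Z^2\one_{\{Z\ge t/8\}}]\ge\zeta t/8$. By H\"older's inequality, the cell is rich with probability at least $(\zeta t/8)^3/(6\zeta t^2)^2\gg\zeta/t$.

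We now choose the depths. Fix $\ell_1<\ell_2<\cdots$ with $t_{\ell_{r+1}}\ge4t_{\ell_r}$, and a rapidly increasing sequence $(h_m)$ with $\sum_mmt_{\ell_m}/h_m<\infty$. For $1\le r\le m$, let $j(m,r)$ be the least $j$ with $2^{j(1-a)}\ge h_mt_{\ell_r}$, and put $D_m=2^{\ell_m}$. If $h_m$ grows fast enough, the integers $j(m,r)$ increase strictly in lexicographic order, and for $j=j(m,r)$ we have
\[
j\ge\ell_m,\qquad s_j\le w_{\ell_m},\qquad s_jD_m\le1.
\]
Give the block $J_{j(m,r)}$ depth $\ell_r$, and all other blocks depth $0$.

Let $j=j(m,r)$. Since cells are independent and $s_jD_m\le1$, a dyadic subinterval of $J_j$ of length $D_m$ contains a rich cell with probability $\gg s_jD_m/t_{\ell_r}$. The number of such subintervals is a sum of independent indicators with mean $\gg2^js_j/t_{\ell_r}\asymp h_m$. The number of selected integers below $2^{j+1}$ has mean $\asymp h_mt_{\ell_r}$, and its variance is at most $2t_{\ell_m}$ times its mean. Apply Chebyshev's inequality and the Borel--Cantelli lemma. Almost surely, for all large $m$ and all $r\le m$, with $j=j(m,r)$:
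\begin{itemize}
\item $J_j$ has $\gg h_m$ dyadic subintervals of length $D_m$ that contain a rich cell;
\item there are $O(h_mt_{\ell_r})$ selected integers below $2^{j+1}$.
\end{itemize}

Take $f=\one_{[0,2D_m)}$. If $[q,q+D_m)$ is one of these subintervals and $x\in[-q,-q+D_m)$, then $f(x+n)=1$ for every $n$ in the subinterval. The average of $f(x+\kappa_n)$ over the terms $\kappa_n<2^{j+1}$ is therefore $\gg1/h_m$. Different subintervals, from any of the $m$ blocks, give disjoint sets of $x$. So the maximal function of $f$ is $\gg1/h_m$ at $\gg mh_mD_m$ points, while $\|f\|_1=2D_m$. As $m$ is arbitrarily large, the weak type $(1,1)$ inequality fails.

\medskip
(ii) Choose $\xi_j\in\{0,1\}$ uniformly, and mark each $n$ with probability $n^{-a}$, all independently. For $n\in J_j$, let $E_n$ be the event that $n$ is marked and $n\equiv\xi_j\pmod2$. If $n_1$ and $n_2$ lie in different blocks, $E_{n_1}$ is independent of $E_{n_2}\cap\dots\cap E_{n_k}$. Otherwise its conditional probability, when defined, is $0$ or $2\sigma_{n_1}$. In that case $n_2-n_1\le n_1$, so $\sigma_{n_1}\le(n_2-n_1)^{-a}$. This proves (P).

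Conditionally on $(\xi_j)$ the events are independent. So, almost surely, $J_j$ contains $\asymp2^{j(1-a)}$ selected integers for all large $j$. Each such block thus holds a proportion bounded below of all the terms up to its end. If the averages of $(-1)^{\kappa_n}$ converged, the averages over single blocks would converge too. But these equal $(-1)^{\xi_j}$, which almost surely has no limit.
\end{proof}

\subsection{Applications to return times and interval maps}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We use the reduction in \cite{DMS}. Let $E_n'=S^{-n}E_n$, so that $\nu(E_n')=\nu(E_n)$. Given $n_1<\dots<n_k$, let $g$ be the indicator of $\bigcap_{i\ge2}S^{-(n_i-n_2)}E_{n_i}$. It is supported on $E_{n_2}$, and
\[
\nu(E'_{n_1}\cap\dots\cap E'_{n_k})=\int_{E_{n_1}}g\circ S^{n_2-n_1}\,d\nu,\qquad\nu(E'_{n_2}\cap\dots\cap E'_{n_k})=\|g\|_{L^1}.
\]
By Definition~\ref{def:decay}, $(E_n')$ satisfies \eqref{Pplus} with rate $C\rho$. The associated sequence $(\kappa_n(y))$ is $(r_n(y,\mathcal E))$, so Theorem~\ref{main} applies.
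\end{proof}

\begin{proof}[Proof of Corollary~\ref{corA}]
Let $\nu$ be the Gauss measure in the first case and Lebesgue measure in the second. For both maps it is classical (see \cite{DMS} and the references there) that, for some $\vartheta\in(0,1)$,
\[
\Big|\int h\cdot g\circ S^m\,d\nu-\int h\,d\nu\int g\,d\nu\Big|\ll\vartheta^m\|h\|_{BV}\|g\|_{L^1}
\]
for all $h$ of bounded variation and all $g\in L^1(\nu)$. The indicators of the intervals $E_n=(0,n^{-a})$ have uniformly bounded $BV$ norm, so Definition~\ref{def:decay} holds with $\rho(m)=\vartheta^m$. The density of $\nu$ is bounded above and bounded away from zero. Hence $\nu$ is equivalent to Lebesgue measure, and the decreasing sequence $\nu(E_n)$ is comparable to $n^{-a}$. The result follows from Theorem~\ref{thmA}.
\end{proof}

\end{document}
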